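# A sharp vanishing line for the kq-resolution over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culver and Quigley proved a vanishing line for the 2-complete $kq$-resolution of the sphere over algebraically closed fields of characteristic zero. We prove a vanishing line at $E_2$ over every field of characteristic not two, for every connective motivic spectrum, and without completion. Its slope and intercept are optimal over every field, even at $E_\infty$. We also improve the Culver–Quigley line in its original setting.

## 1. Introduction

Let $F$ be a field of characteristic $\neq2$. All spectra are localized at 2. Let $kq$ be very effective Hermitian K-theory, let $\overline{kq}$ be the cofiber of the unit $S\to kq$, and put $N^n=kq\otimes\overline{kq}^{\otimes n}$. The *$kq$-resolution* of $X\in\mathcal{SH}(F)$ is the spectral sequence
$$E_1^{n,t,w}(X)=\pi_{t,w}(N^n\otimes X)\Rightarrow\pi_{t-n,w}X,\qquad d_r:E_r^{n,t,w}\to E_r^{n+r,t+r-1,w}.$$
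Write $\hat E_r$ for the spectral sequence of the 2-completed tower.

Connectivity refers to Morel's homotopy $t$-structure. The spectral sequence converges strongly for connective $X$, because $\overline{kq}$ is 2-connective [CQ, §2]. The group $E^{n,t,w}_\infty$ contributes to the Milnor–Witt stem $\Pi_kX=\bigoplus_w\pi_{k+w,w}X$ with $k=t-n-w$.

### Known results

The main theorem of Culver and Quigley [CQ, Thm. 5.1] concerns $X=S$ over an algebraically closed field of characteristic 0. It describes the 0- and 1-lines of $\hat E_\infty$ and gives the vanishing line
$$\hat E_r^{n,t,w}(S)=0\quad\text{for }t<6n-7,\ r\ge2.$$
This is modelled on Mahowald's line $t<6n-14$ for the $bo$-resolution [Ma]; see also [BBBCX].

Over a general field, [CQ, Thm. 2.4] shows that $\Pi_kS$ is detected on the lines $n\le k$. Morris has since computed the $E_1$-page modulo $v_1$-torsion over $\mathbb R$ and over finite fields [Mo1, Mo2]. His survey [Mo3] reports related work on $E_1$ over $\mathbb Q_p$ and $\mathbb Q$. I know of no vanishing line at $E_2$ over these fields beyond what connectivity gives.

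### New results

Put $\varepsilon_n=7$ if $n\equiv2\pmod 4$, and $\varepsilon_n=6$ otherwise. Let $H$ be the mod 2 motivic cohomology spectrum.

**Theorem A.** *Let $F$ be any field of characteristic $\ne2$.*

1. *For every connective $X$,*
$$E_2^{n,t,w}(X)=0=\hat E_2^{n,t,w}(X)\quad\text{if }t-w<3n-3.$$
2. *Suppose that $\mathrm{vcd}_2F<\infty$, that $X$ is very effective, and that $H_{a,*}X=0$ for $a<-d$. Then*
$$\hat E_2^{n,t,w}(X)=0\quad\text{if }t<6n-\varepsilon_n-d.$$
*In particular this holds for $X=S$ and $d=\mathrm{cd}_2F$, when the latter is finite.*
3. *For all $i\ge0$, the groups $E_\infty^{4i+3,\,24i+12,\,12i+6}(S)$ and $E_\infty^{4i+2,\,24i+8,\,12i+4}(S)$ are nonzero. The same holds for $\hat E_\infty$.*

The first family in (3) has $t-w=3n-3$ and $t=6n-6$. So the slope and intercept in (1) are optimal over every field and on every page $r\geq 2$.

For algebraically closed $F$, now also of odd characteristic, (2) contains the Culver–Quigley line. It improves that line for $n\not\equiv2\pmod4$, and it is optimal for $n\equiv3\pmod 4$.

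Parts (1) and (3) asymptotically halve the bound $n\le k$ at the prime 2.

**Corollary B.** *For connective $X$, the group $\Pi_kX$ is detected on the lines $n\le\lfloor (k+3)/2\rfloor$. For $X=S$ this bound is attained over every field whenever $k\geq 0$ and $k\equiv2,3\pmod 8$.*

The proof also gives a topological statement that is uniform in the spectrum.

**Theorem C.** *For every connective spectrum $X$, the 2-local $bo$-based Adams spectral sequence has $E_2^{n,t}(X)=0$ for $t<6n-\varepsilon_n$.*

This paper strengthens the vanishing part of [CQ, Thm. 5.1]. It does not compute the 0- and 1-lines over general fields.

### Method

We show that $N^n$ is a sum of motivic Eilenberg–Mac Lane spectra below weight $3n$. In a slightly smaller range, the complex of coefficient groups is *split* exact. It therefore stays exact under any additive functor, which makes the result independent of $F$ and $X$.

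The passage from an $A(1)$-free object to the sphere by way of $v_1$, $\eta$ and $2$ comes from [Ma, CQ]. Treating torsion and torsion-free parts separately follows [LM, BBBCX]. The comparison with classical Ext in §7 is Isaksen's [I]. We do not use the $E_1$-page calculations or the differentials of [CQ].

## 2. Preliminaries

Write $\Lambda=\mathbb Z_{(2)}$, and $MA$ for motivic cohomology with coefficients in $A$. Write $f_q$ and $s_q$ for effective covers and slices, and abbreviate $E/f_qE$ to $E/f_q$.

### 2.1. Results used

**(I1)** There are cofiber sequences $\Sigma^{1,1}kq\xrightarrow{\eta}kq\to kgl$ and $\Sigma^{2,1}kgl\xrightarrow{\beta}kgl\to M\Lambda$ [ARØ, 2.7, 2.11]. In particular there is a unital map $kq\to M\Lambda$. Formation of $kq$ commutes with extension from the prime field [BHo, Lem. B.1].

**(I2)** One has $s_0S=M\Lambda$ [Le] and $kgl\simeq MGL/(x_2,x_3,\dots)$ with $|x_i|=(2i,i)$ [Sp; Ho; ARØ, 2.4].

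**(I3)** The $H$-modules $H\otimes H$, $H\otimes M\Lambda$ and $H\otimes kq$ are *free*, meaning sums of bigraded suspensions of $H$. Their homotopy groups are the dual motivic Steenrod algebra and its subalgebras $(A/\!/A(0))^\vee$ and $(A/\!/A(1))^\vee$ [V; HKØ; Ho; ARØ, 2.14].

**(I4)** The spectrum $kw=kq[\eta^{-1}]$ is connective, and $\overline{kq}[\eta^{-1}]\simeq\Sigma^4kw$ [BH, Thm. 1.1].

**(I5)** If $\mathrm{vcd}_2F<\infty$ and $E$ is very effective, then $E/2\to(E/2)^\wedge_\eta$ is an isomorphism on $\pi_{**}$ [BH, §5].

**(I6)** Let $\Gamma_0$ be the classical dual Steenrod algebra. Define $a(s)$ and $b(s)$ by the table.

| $s \bmod 4$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $a(s)$ | $3s$ | $3s-1$ | $3s-2$ | $3s-2$ |
| $b(s)$ | $3s-1$ | $3s-1$ | $3s-2$ | $3s-3$ |

The following are due to Adams [A]; see also [R, §3.4].

- If a comodule $V$ is $A(0)$-free and lies in degrees $\ge l$, then $\mathrm{Ext}_{\Gamma_0}^{s,u}(V)=0$ for $u<l+a(s)$.
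- $\mathrm{Ext}_{\Gamma_0}^{s,u}(\mathbb F_2)=0$ for $0<s<u<b(s)$.
- The classes $P^ih_1^2\in\mathrm{Ext}^{4i+2,12i+4}$ and $P^ih_1^3\in\mathrm{Ext}^{4i+3,12i+6}$ are nonzero.

Until §6 we work over the prime field $F_0\subset F$, which is perfect.

### 2.2. Slices

Since $M\Lambda=s_0S$, we have $\mathrm{map}(M\Lambda,M\Lambda)=\mathrm{map}(S,M\Lambda)=\Lambda$. Hence $C\mapsto MC$ identifies perfect $\Lambda$-complexes with the thick subcategory generated by $M\Lambda$.

Call an effective spectrum $E$ *Tate* if $s_uE\simeq\Sigma^{2u,u}MC_u(E)$ with $C_u(E)$ perfect, for every $u$. Then $C_u$ is an exact functor on Tate spectra. For any $E$ put
$$L_{e,u}(E)=\pi_{2u+e,u}(s_uE).$$
For Tate $E$ this is $H_eC_u(E)$. We call $e$ the *degree* and $u$ the *weight*. There is a natural map
$$\pi_{2u+e,u}E=\pi_{2u+e,u}f_uE\to L_{e,u}(E).\tag{2.1}$$

Let $\mathcal V_q=\Sigma^{2q,q}\mathcal{SH}^{\rm veff}$. Its objects are $q$-effective and $q$-connective. Call a Tate spectrum $E$ *tame* if every $C_u(E)$ is connective and $f_qE\in\mathcal V_q$ for all $q\ge0$.

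**Lemma 2.1.** *The spectra $M\Lambda\otimes N^n$ and $N^n/\eta$ are tame, and $N^n$ is Tate.*

*Proof.* By (I2) and the Thom isomorphism, $M\Lambda\otimes kgl^{\otimes j}$ is built from cells $\Sigma^{2u+e,u}M\Lambda$ with $u,e\ge0$, finitely many in each weight. The functors $f_q$ and $s_u$ preserve colimits, so this spectrum is tame.

Tameness passes to retracts. Since $\eta$ acts trivially on $M\Lambda$, the module $M\Lambda\otimes kq$ is a retract of $M\Lambda\otimes kgl$. The unital map $kq\to M\Lambda$ makes $M\Lambda\otimes\overline{kq}$ a retract of $M\Lambda\otimes kq$. Thus $M\Lambda\otimes N^n$ and $M\Lambda\otimes\overline{kq}^{\otimes n}$ are tame.

Consider $\beta^m:\Sigma^{2m,m}N^n/\eta\to N^n/\eta$, where $N^n/\eta=kgl\otimes\overline{kq}^{\otimes n}$. Its source lies in $\mathcal V_m$. Its cofiber is a finite extension of the spectra $\Sigma^{2i,i}M\Lambda\otimes\overline{kq}^{\otimes n}$, so it is tame. As $m$ is arbitrary, $N^n/\eta$ is tame.

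Finally, $s_uN^n=s_u(N^n/\eta^{u+1})$, so $N^n$ is Tate. ∎

### 2.3. Homology modulo the coefficients

Let $\mathfrak m\subset H_{**}$ be the ideal of elements of negative weight. It is generated by $\tau$ and $K^M_{>0}/2$, and it is invariant. The dual Steenrod algebra modulo $\mathfrak m$ is the Hopf algebra
$$\Gamma=\mathbb F_2[\xi_1,\xi_2,\dots]\otimes E(\tau_0,\tau_1,\dots).$$
We use conjugate generators, so that
$$\psi\xi_k=\sum_i\xi_i\otimes\xi_{k-i}^{2^i},\qquad\psi\tau_k=1\otimes\tau_k+\sum_i\tau_i\otimes\xi_{k-i}^{2^i}.$$
The bidegrees $(e,u)$ are $|\xi_i|=(0,2^i-1)$ and $|\tau_i|=(1,2^i-1)$. The degree 0 part of $\Gamma$, graded by weight, is $\Gamma_0$.

If $H\otimes E$ is free, then (2.1) identifies
$$\mathcal H(E):=L_{**}(H\otimes E)$$
with $H_{**}E/\mathfrak m$. This is a $\Gamma$-comodule, and $\mathcal H$ satisfies the Künneth formula. If $E$ is itself a free $H$-module, then $\mathcal H(E)$ is cofree, and its space of primitives is $L_{**}(E)$.

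Let $B=\Gamma/(\xi_1^2,\xi_2,\dots,\tau_2,\dots)=E(\tau_0,\xi_1,\tau_1)$. By (I3),
$$\begin{aligned}R&:=\mathcal H(M\Lambda)=\Gamma\,\square_{E(\tau_0)}\mathbb F_2=\mathbb F_2[\xi_1,\xi_2,\dots]\otimes E(\tau_1,\tau_2,\dots),\\ K&:=\mathcal H(kq)=\Gamma\,\square_B\mathbb F_2=\mathbb F_2[\xi_1^2,\xi_2,\dots]\otimes E(\tau_2,\tau_3,\dots).\end{aligned}$$

Put $\bar K=K/\mathbb F_2$ and $Y^n=\mathcal H(N^n)=K\otimes\bar K^{\otimes n}$. The maps $d:N^n\to\overline{kq}^{\otimes (n+1)}\to N^{n+1}$, which induce $d_1$, make $Y^\bullet$ a resolution of $\mathbb F_2$. The comodule $Y^n$ lies in degrees $\ge 0$ and weights $\ge2n$.

## 3. The comodules $Y^n$

Let $Q_0,P,Q_1$ be the operators on comodules that extract the coefficients of $\tau_0,\xi_1,\tau_1$ in the coaction. They square to zero and act as derivations on tensor products. They lower the bidegree by $(1,0)$, $(0,1)$ and $(1,1)$ respectively. The dual of $B/(\tau_0)$ is the exterior algebra on $P$ and $Q_1$.

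Their nonzero values on the generators of $K$ are
$$Q_0\tau_k=\xi_k,\qquad P\xi_k=\xi_{k-1}^2,\qquad Q_1\tau_k=\xi_{k-1}^2\qquad(k\ge2).$$
Hence
$$H(K;Q_0)=\mathbb F_2[\xi_1^2],\quad H(K;P)=E(\tau_2,\tau_3,\dots),\quad H(K;Q_1)=E(\xi_2,\xi_3,\dots).$$
The splitting $K=\mathbb F_2\oplus\bar K$ respects all three operators. This has two consequences.

**(3.1)** The $P$- and $Q_1$-homology of $\bar K^{\otimes n}$ vanish in weights $<3n$.

**(3.2)** The group $H(Y^n;Q_0)$ lies in degree 0 and even weights. The complex $H(Y^\bullet;Q_0)$ is exact at every position $n\ge1$.

With $\tau_1'=\tau_1+\tau_0\xi_1$, the following linear spans are subcomodules of $\Gamma$:
$$\Xi=\langle1,\xi_1\rangle,\qquad W_1=\langle1,\tau_0\rangle=\mathcal H(S/2),\qquad W'=\langle1,\tau_0,\tau_1',\tau_0\tau_1'\rangle.$$
Put $W_2=W_1\otimes\Xi$ and $W_3=W'\otimes\Xi$. Writing $[e,u]$ for a shift of bidegree, we have exact sequences
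$$0\to W_2\to W_3\to W_2[1,1]\to0,\qquad0\to W_1\to W_2\to W_1[0,1]\to0.\tag{3.3}$$

**Lemma 3.1.** *Let $s>0$.*

1. $\mathrm{Ext}^s_\Gamma(Y^n\otimes W_3)=0$.
2. $\mathrm{Ext}^s_\Gamma(Y^n\otimes W_2)$ *vanishes in weights* $\le3n$.
3. $\mathrm{Ext}^s_\Gamma(Y^n\otimes W_1)$ *vanishes in weights $<3n$. In weight $3n$ it vanishes unless $s=1$ and $e\ge1$.*

*Proof.* Put $V=\bar K^{\otimes n}$. As $B$-comodules, $W_3,W_2,W_1$ are $B$, $E(\tau_0,\xi_1)$ and $E(\tau_0)$. By change of rings, the three groups are the cohomology of $V$ over $\mathbb F_2$, $E(Q_1)$ and $E(P,Q_1)$. This proves (1). The group in (2) is $H(V;Q_1)[s,s]$, so (2) follows from (3.1).

For (3), let $Z=\ker Q_1\subset V$. By (2) and the Cartan–Eilenberg spectral sequence, the group in question agrees in weights $\le3n$ with $H(Z;P)[0,s]$. So it suffices to prove the following claim.

*A $P$-cycle $z\in Z_{e,u}$ lies in $PZ$ if $u\le3n-2$, or if $u=3n-1$ and $e=0$.*

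We induct on $e$. By (3.1), $z=Pm$ for some $m\in V_{e,u+1}$. If $e=0$, then $Q_1m=0$ and we are done.

Otherwise $u\le 3n-2$, and $Q_1m\in Z_{e-1,u}$ is a $P$-cycle. By induction $Q_1m=Pz'$ with $z'\in Z_{e-1,u+1}$. Since $u+1<3n$, (3.1) gives $z'=Q_1m'$. Then $m+Pm'\in Z$ and $P(m+Pm')=z$. ∎

For a comodule $Y$, put $D(Y)=\mathrm{Prim}(Y\otimes W_1)$. Every such primitive has the form $y\otimes1+Q_0y\otimes\tau_0$. Sending it to $y$ identifies $D(Y)$ with a $Q_0$-stable subspace of $Y$. Write $D^n=D(Y^n)$.

**Lemma 3.2.** *The map $H(D^n;Q_0)\to H(Y^n;Q_0)$ is an isomorphism in weights $<3n$.*

*Proof.* Work in weights $<3n$ throughout. We prove the statement for every comodule $Y$ that is bounded below in weight and has $\mathrm{Ext}^{>0}_\Gamma(Y\otimes W_1)=0$ in this range. We use descending induction on the lowest weight of $Y$. If that weight is at least $3n$, there is nothing to prove.

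Let $\bar R=R/\mathbb F_2$. It lies in weights $\ge1$, and it is $Q_0$-acyclic because $Q_0\tau_i=\xi_i$. Since $R\otimes W_1\cong\Gamma$, the comodule $\bar R\otimes Y$ again satisfies the hypothesis. By induction, $D(\bar R\otimes Y)$ is $Q_0$-acyclic.

The hypothesis on $Y$ makes the sequence
$$0\to D(Y)\to D(R\otimes Y)\to D(\bar R\otimes Y)\to0$$
exact. By change of rings, the augmentation of $R$ gives a $Q_0$-linear isomorphism $D(R\otimes Y)\cong Y$. Under it, the first map is the inclusion. The claim follows. ∎

## 4. The spectra $N^n$ below weight $3n$

Write $L^n_{e,u}=L_{e,u}(N^n)$ and $T^n=Q_0D^n$.

**Proposition 4.1.**

1. *For $u<3n$, the mod 2 homology of $C_u(N^n)$ is $D^n_{*,u}$. There are isomorphisms, compatible with $d$,*
$$\mathrm{tors}\,L^n_{e,u}\cong T^n_{e,u},\qquad(L^n_{e,u}/\mathrm{tors})/2\cong H(Y^n;Q_0)_{e,u}.$$
2. *The complex $C_u(N^n)$ is connective for $u\le3n$.*
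3. *For $q\le3n$ there is an equivalence $N^n/f_q\simeq\bigoplus_{u<q}s_uN^n$.*

*Proof.* Write $N=N^n$. Let $J$ be the cofiber of $S\to M\Lambda$, and apply $L_{**}$ to the $M\Lambda$-Adams tower of $N/2$. Since $J$ is 1-effective, this tower is finite in each weight. Its layers $H\otimes J^{\otimes s}\otimes N$ are free $H$-modules, and applying $\mathcal H$ to them gives a cofree resolution of $Y^n\otimes W_1$. We obtain a strongly convergent spectral sequence
$$\mathrm{Ext}^s_\Gamma(Y^n\otimes W_1)_{e,u}\Rightarrow H_{e-s}(C_u(N)/2).$$
By Lemma 3.1(3), $C_u(N)/2$ is connective for $u\le3n$. As $C_u(N)$ is perfect, (2) follows from Nakayama's lemma.

Now let $u<3n$, and put $E=M\Lambda\otimes N$. By the same spectral sequence, the map
$$\iota:C_u(N)\to C_u(E)$$
induces the inclusion $D^n\subset Y^n$ on mod 2 homology. The Bockstein is $Q_0$. By Lemma 3.2, $\iota$ is an isomorphism on Bockstein homology, and by (3.2) that homology lies in degree 0.

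A summand $\mathbb Z/2^k$ with $k\ge2$ in the integral homology would contribute Bockstein homology in two adjacent degrees. So the homology of either complex is a sum of copies of $\Lambda$, in degree 0, and copies of $\mathbb Z/2$. This proves (1).

It also shows that $H_*\iota$ is injective on torsion and bijective modulo torsion. Hence $H_*\iota$ is split injective. Since $\Lambda$ is a principal ideal domain, $\iota$ has a retraction. Therefore so does $s_uN\to s_uE$.

Next we split $E/f_q$. Write $s_uE\simeq M\Lambda\otimes A_u$, where $A_u$ is a finite sum of spectra $S^{2u,u}$ and $\Sigma^{a,u}S/2$. The map $A_u\to s_uE$ lifts to $f_uE$:

- On a sphere summand, the obstruction lies in $\pi_{2u-1,u}f_{u+1}E$. This group is zero because $E$ is tame.
- On a Moore summand, duality reduces the claim to surjectivity of $\pi_{*,u}(f_uE/2)\to\pi_{*,u}(s_uE/2)$. This holds because $E/2=H\otimes N$ is free.

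The module structure of $E$ extends the lift to a map $M\Lambda\otimes A_u\to E$, which is an equivalence on $s_u$. Thus $\bigoplus_{u<q}s_uE\simeq E/f_q$. The composite
$$N/f_q\to E/f_q\simeq\bigoplus_{u<q}s_uE\to\bigoplus_{u<q}s_uN$$
is an equivalence on slices. Both ends have finite slice filtrations, so it is an equivalence. ∎

We also need to control the remainder $U^n=f_{3n}N^n$.

**Proposition 4.2.**

1. *For every $m$, the spectrum $U^n/\eta$ is a finite extension of one object of $\mathcal V_m$ and spectra $\Sigma^{2u+e,u}MA$, where $u\ge3n$, $e\ge0$ and $A$ is a finitely generated $\Lambda$-module.*
2. *The spectrum $U^n$ is $(3n-1)$-connective.*

*Proof.* Put $q=3n$. Multiplication by $\eta$ on $U^n$ factors as
$$\Sigma^{1,1}U^n=f_{q+1}\Sigma^{1,1}N^n\to f_{q+1}N^n\to U^n.$$
This gives a cofiber sequence
$$f_{q+1}(N^n/\eta)\to U^n/\eta\to s_qN^n.$$
Now (1) follows from Lemma 2.1 and Proposition 4.1(2).

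In particular, $U^n/\eta$ is $3n$-connective. So $\eta$ acts injectively on the homotopy modules $\underline\pi_iU^n$ for $i\le3n-2$, and these embed in $\underline\pi_i(U^n[\eta^{-1}])$. Inverting $\eta$ kills slices, so by (I4)
$$U^n[\eta^{-1}]\simeq N^n[\eta^{-1}]\simeq kw\otimes(\Sigma^4kw)^{\otimes n}.$$
This is $4n$-connective, which proves (2). ∎

## 5. Split exactness

Put $G_i^\bullet=\mathrm{Prim}(Y^\bullet\otimes W_i)$, so that $G_1=D$. We use the following elementary fact.

$(*)$ Let $0\to G'\to G\to G''$ be an exact sequence of cochain complexes, with $G^n\to G''^n$ onto. If $H^{n+1}G'=0$, then $H^nG\to H^nG''$ is onto.

To see this, lift a cycle of $G''^n$ to $G^n$ and correct the lift by an element of $G'^n$.

**Lemma 5.1.** *One has $H^n(D)_{e,u}=0$ if $u\le3n-5$. The same holds if $u=3n-4$ and $e\not\equiv n\pmod4$.*

*Proof.* **Step 1: the complex $G_3$.** By Lemma 3.1(1), $H^nG_3=\mathrm{Ext}^n_\Gamma(W_3)$. Consider the Cartan–Eilenberg spectral sequence of
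$$\Gamma_0\to\Gamma\to E(\tau_0,\tau_1,\dots).$$
The cohomology of $W'$ over the exterior algebra is $\mathbb F_2[q_2,q_3,\dots]$, where $q_i\in\mathrm{Ext}^1$ has bidegree $(1,2^i-1)$. Let $O^j$ be its subspace of homogeneous polynomials of degree $j$. This lies in degree $e=j$, so the spectral sequence has only one row for each $e$. Thus
$$H^n(G_3)_{j,u}\cong\mathrm{Ext}_{\Gamma_0}^{n-j,u}(O^j\otimes\Xi),\tag{5.1}$$
naturally in the factor $\Xi$.

The comodule $O^j\otimes\Xi$ is $A(0)$-free and lies in weights $\ge3j$. Since $a(s)\ge3s-2$, (I6) shows that $H^nG_3$ vanishes in weights $\le3n-3$.

**Step 2: descent to $G_2$ and $G_1$.** Apply $(*)$ to the sequences (3.3). Lemma 3.1 provides the surjectivity at position $n$. For $u\le3n-2$ we obtain:

- if $H^{n+1}(G_2)_{*,u+1}=0$, then $H^n(G_3)_{e+1,u+1}\to H^n(G_2)_{e,u}$ is onto;
- if $H^{n+1}(G_1)_{*,u+1}=0$, then $H^n(G_2)_{e,u+1}\to H^n(G_1)_{e,u}$ is onto.

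The groups $G_i^n$ vanish in weights $u<2n$, and replacing $(n,u)$ by $(n+1,u+1)$ lowers $u-2n$. Induction on $u-2n$ therefore gives $H^n(G_2)_{*,u}=0$ for $u\le3n-4$. A second such induction gives $H^n(G_1)_{*,u}=0$ for $u\le3n-5$. This is the first assertion.

The two implications now also show that
$$H^n(G_3)_{e+1,3n-2}\to H^n(G_1)_{e,3n-4}\tag{5.2}$$
is onto.

**Step 3: the boundary weight.** Put $j=e+1$ and $s=n-j$. We show that (5.2) is zero unless $s\equiv3\pmod4$, that is, unless $e\equiv n\pmod 4$.

The class $q_2^j$ spans a subcomodule of $O^j$, and the quotient lies in weights $\ge3j+4$. By (5.1) and (I6), the source of (5.2) is therefore a quotient of $\mathrm{Ext}_{\Gamma_0}^{s,3s-2}(\Xi)$. This group is zero if $s<0$ or $s\equiv0,1\pmod 4$.

Suppose $s\ge 0$ and $s\equiv2\pmod4$. Let $\theta:\Xi\to\Xi$ be the weight-lowering comodule map with $\xi_1\mapsto1$ and $1\mapsto0$. On Ext it induces the composite
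$$\mathrm{Ext}^{s,3s-1}(\Xi)\to\mathrm{Ext}^{s,3s-2}(\mathbb F_2)\to\mathrm{Ext}^{s,3s-2}(\Xi).$$
Both arrows are onto, because $\mathrm{Ext}^{s+1,3s-1}(\mathbb F_2)$ and $\mathrm{Ext}^{s,3s-3}(\mathbb F_2)$ vanish by (I6). So the source of (5.2) lies in the image of $1\otimes\theta$.

The map (5.2) is induced by the tensor product of the quotient maps $W'\to W_1[1,1]$ and $\Xi\to\mathbb F_2[0,1]$. The second of these kills the image of $\theta$. Hence (5.2) is zero. ∎

Call $(e,u)$ *$n$-admissible* if $u\le3n-5$, or if $u=3n-4$ and $e\le7-\varepsilon_n$.

**Lemma 5.2.** *If $n\ge2$ and $(e,u)$ is $n$-admissible, then $H^n(T)_{e,u}=0$.*

*Proof.* Fix a weight $u\le3n-4$, and let $G_0=\ker(Q_0:D\to D)$. There are exact sequences of complexes
$$0\to G_0\to D\xrightarrow{Q_0}T\to0,\qquad0\to T\to G_0\to H(D;Q_0)\to0.$$
By Lemma 3.2 and (3.2), $H(D;Q_0)$ is exact at position $n+1$ in weight $u$. So if $H^{n+1}(T)_{*,u}=0$, then $H^{n+1}(G_0)_{*,u}=0$, and
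$$H^n(D)_{e+1,u}\to H^n(T)_{e,u}$$
is onto.

The complexes are bounded in weight $u$. Descending induction on $n$ and Lemma 5.1 give $H^n(T)_{*,u}=0$ for $u\le3n-5$. One more application gives $H^n(T)_{e,3n-4}=0$ unless $e+1\equiv n\pmod4$.

The only admissible case left is $e=0$, $u=3n-4$ and $n\equiv1\pmod4$. Here $u$ is odd. By Lemma 3.2 and (3.2), $T^j_{0,u}=D^j_{0,u}$ for $j\ge n-1$. So $H^n(T)_{0,u}=H^n(D)_{0,u}$, which is zero by Lemma 5.1. ∎

**Proposition 5.3.** *Let $n\ge2$, and let $(e,u)$ be $n$-admissible. For every additive functor $\Psi$ from finitely generated $\Lambda$-modules to abelian groups, the sequence*
$$\Psi(L^{n-1}_{e,u})\to\Psi(L^n_{e,u})\to\Psi(L^{n+1}_{e,u})$$
*is exact.*

*Proof.* Since $u<3(n-1)$, Proposition 4.1(1) applies at all positions $\ge n-1$.

The torsion subcomplex consists of $\mathbb F_2$-vector spaces, and it is exact at $n$ by Lemma 5.2.

The quotient is a bounded complex of finitely generated free $\Lambda$-modules. By (3.2) its reduction mod 2 is exact at all positions $\ge n$. By Nakayama's lemma the quotient is itself exact at those positions.

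In each of these two complexes, the identity at position $n$ therefore has the form $dh+hd$. So both stay exact at $n$ after applying $\Psi$. The extension between them splits termwise, so $\Psi$ preserves it. The result follows. ∎

## 6. The vanishing theorems

**Proposition 6.1.** *Fix $n\ge0$. Let $\Phi$ be a homological functor from $\mathcal{SH}(F_0)_{(2)}$ to abelian groups. Assume:*

- *(i) $\Phi(U^n)=0$, and $\Phi(\Sigma U^{n-1})=0$ if $n\ge1$.*
- *(ii) $\Phi(\Sigma^{a,u}MA)=0$ whenever $A$ is a finitely generated $\Lambda$-module, $a-u\ge3n-3$ and $a\ge6n-\varepsilon_n$.*

*Then $\Phi(N^\bullet)$ is exact at position $n$.*

*Proof.* Put $q=3n-3$. The spectrum $f_qN^n$ is an extension of $U^n$ and the slices $s_uN^n$ with $q\le u<3n$. By (i), (ii) and Proposition 4.1(2), $\Phi(f_qN^n)=0$. For $n\le1$ this says $\Phi(N^n)=0$, so assume $n\ge2$.

The map $\Phi(N^n)\to\Phi(N^n/f_q)$ is then injective. Since $f_qN^{n-1}=U^{n-1}$, the map $\Phi(N^{n-1})\to\Phi(N^{n-1}/f_q)$ is onto. So it suffices to prove exactness of
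$$\Phi(N^{n-1}/f_q)\to\Phi(N^n/f_q)\to\Phi(N^{n+1}/f_q).\tag{6.1}$$

Filter the three spectra by slices, and filter each slice by the Postnikov filtration of $C_u$. These filtrations are finite and natural. They split on each term, by Proposition 4.1(3) and because $\Lambda$ is a principal ideal domain. The splittings need not commute with $d$. They do show that (6.1) has a finite filtration whose graded pieces are the complexes
$$\Psi_{e,u}(L^\bullet_{e,u}),\qquad\Psi_{e,u}(A)=\Phi(\Sigma^{2u+e,u}MA),\qquad e\ge0,\ u\le3n-4.$$

If $(e,u)$ is $n$-admissible, this piece is exact at $n$ by Proposition 5.3. Otherwise $u=3n-4$ and $e\ge8-\varepsilon_n$. Then $u+e\ge3n-3$ and $2u+e\ge6n-\varepsilon_n$, so the piece is zero by (ii). ∎

Below, spectra over $F_0$ are implicitly base changed to $F$.

**Proof of Theorem A(1).** Let $t-w<3n-3$. Take $\Phi(E)=\pi_{t,w}(E\otimes X)$ or $\Phi(E)=\pi_{t,w}((E\otimes X)^\wedge_2)$. Both functors vanish on $(3n-3)$-connective spectra. For the second, this follows from the $\mathrm{Ext}(\mathbb Z/2^\infty,-)$, $\mathrm{Hom}(\mathbb Z/2^\infty,-)$ sequence for completion. So (ii) holds, and (i) holds by Proposition 4.2(2). ∎

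**Proof of Theorem A(2).** Say that $E$ *has stems $\ge c$* if $\pi_{a,*}E=0$ for $a<c$. If $E/2$ has stems $\ge c$, then so does $E^\wedge_2$, because a 2-divisible derived 2-complete group is zero.

Let $t<6n-\varepsilon_n-d$, and take $\Phi(E)=\pi_{t,w}((E\otimes X)^\wedge_2)$. The spectrum $MA/2$ is a finite sum of copies of $H$ and $\Sigma H$. So $(MA\otimes X)/2$ has stems $\ge-d$, which gives (ii).

For (i), apply Proposition 4.2(1), with $m$ large relative to the bidegree under consideration. It shows that $(U^j\otimes X)/(2,\eta)$ has stems $\ge6j-d$. By induction the same holds for every $(U^j\otimes X)/(2,\eta^i)$. By the Milnor sequence, $((U^j\otimes X)/2)^\wedge_\eta$ has stems $\ge6j-d-1$.

By (I5), $\eta$-completion does not change the homotopy groups of $(N^j\otimes X)/2$. Nor does it change those of $((N^j/f_{3j})\otimes X)/2$, which is an $M\Lambda$-module. Hence it does not change those of $(U^j\otimes X)/2$. It follows that $(U^j\otimes X)^\wedge_2$ has stems $\ge6j-d-1$.

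Since $\varepsilon_n\ge6$, we have $t<6n-d-1$ and $t-1<6(n-1)-d-1$. This gives (i).

For $X=S$, the group $H_{a,b}$ is either zero or $K^M_{-a}(F)/2\cong H^{-a}_{\text{ét}}(F;\mathbb Z/2)$, by Voevodsky's proof of the Milnor conjecture. So we may take $d=\mathrm{cd}_2F$. ∎

**Proof of Theorem C.** Take $F_0=\mathbb Q$. Complex realization $\mathrm{Re}$ is symmetric monoidal and preserves colimits. It sends $\mathcal V_m$ to $2m$-connective spectra, and it sends $kq$ to $bo$ [ARØ, 2.13].

Let $t<6n-\varepsilon_n$, and take $\Phi(E)=\pi_t(\mathrm{Re}E\otimes X)$. Since $MA\in\mathcal V_0$, condition (ii) holds.

The spectrum $\mathrm{Re}\,U^j$ is bounded below, being the fiber of a map of connective spectra. Its cofiber by $\eta$ is $6j$-connective by Proposition 4.2(1). Taking the cofiber by $\eta$ preserves the lowest nonzero homotopy group. So $\mathrm{Re}\,U^j$ is $6j$-connective, which gives (i). ∎

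## 7. Sharpness

**Proof of Theorem A(3).** Let $(n,u)$ be $(4i+3,12i+6)$ or $(4i+2,12i+4)$. Then $n<u\le3n-2$. By (I6), choose a nonzero class $\alpha\in\mathrm{Ext}^{n,u}_{\Gamma_0}(\mathbb F_2)$.

**Step 1: represent $\alpha$ in $D^\bullet$.** The degree 0 part $Y_0^\bullet=K_0\otimes\bar K_0^{\otimes\bullet}$ is a resolution of $\mathbb F_2$ by $\Gamma_0$-comodules. Its complex of primitives is $D^\bullet_{0,*}$.

Here $K_0=\Gamma_0\,\square_{E(\xi_1)}\mathbb F_2$, and $\bar K_0$ is $P$-acyclic by §3. So $Y_0^j$ is cofree for $j\ge1$, while $\mathrm{Ext}^s_{\Gamma_0}(Y^0_0)$ lies in weight $s$. Since $u>n$, the edge map
$$H^n(D)_{0,u}\to\mathrm{Ext}_{\Gamma_0}^{n,u}(\mathbb F_2)$$
is an isomorphism. Let $\bar z\in D^n_{0,u}$ be a cycle representing $\alpha$.

**Step 2: lift it to a $d_1$-cycle.** For $j\ge n$, Proposition 4.1 gives $D^j_{0,u}=L^j_{0,u}/2$.

The pair $(0,u)$ is $j$-admissible for every $j\ge n+1$. Let $Z^j\subset L^j_{0,u}$ be the cycles. Proposition 5.3 with $\Psi=\mathrm{Hom}(Z^j,-)$ shows that $L^{j-1}_{0,u}\to Z^j$ is split surjective for those $j$. Hence both the kernel and the image of $d:L^n_{0,u}\to L^{n+1}_{0,u}$ are direct summands. It follows that $\bar z$ lifts to a cycle $z\in L^n_{0,u}$.

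For $j\ge n$ we have $u+1\le3j-1$. So $f_{u+1}N^j$ is $(u+1)$-connective, by Propositions 4.1(2) and 4.2(2). Hence (2.1) is an isomorphism $\pi_{2u,u}N^j\cong L^j_{0,u}$. Thus $z$ is a $d_1$-cycle in $E_1^{n,2u,u}(S)$ over $F_0$. Base change it to $F$.

**Step 3: $z$ is a permanent cycle.** For $r\ge2$, the class $d_rz$ lies on line $n+r$, in a bidegree with
$$t-w=u+r-1<3(n+r)-3.$$
It is zero by Theorem A(1).

**Step 4: $z$ is not a boundary.** The unital map $kq\to H$ induces a map to the motivic $H$-Adams spectral sequence over $F$. This map factors through $\hat E$.

The $E_1$-term of the $H$-Adams spectral sequence vanishes for $t<2w$. For $t=2w$ it is the cobar complex of $\Gamma_0$. On the degree 0 part of $\mathcal H$, the map of towers gives a map of resolutions from $Y_0^\bullet$ to the cobar resolution. On primitives this induces the edge map of Step 1. So $z$ maps to $\alpha\ne0$ on $E_2$.

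A differential $d_r$ with $r\ge2$ that hits $\alpha$ would start in a bidegree with $t-2w=1-r<0$, where the spectral sequence is zero. Therefore $z$ is nonzero in both $E_\infty$ and $\hat E_\infty$. ∎

These classes detect nonzero elements of $\pi_{20i+9,12i+6}S$ and $\pi_{20i+6,12i+4}S$. Those are the bidegrees of Andrews' $w_1$-periodic families on $\nu^3$ and $\nu^2$ over $\mathbb C$ [An]; for $\mathbb R$, see [Q].

**Proof of Corollary B.** With $k=t-n-w$, Theorem A(1) says that line $n$ vanishes in Milnor–Witt stem $k$ when $k<2n-3$. The classes of Theorem A(3) have $(k,n)=(8i+3,4i+3)$ and $(8i+2,4i+2)$. In both cases $n=\lfloor(k+3)/2\rfloor$. ∎
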